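\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\overline{d}}

\begin{document}

\title{On tilings with large bicliques and a conjecture of Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, Wang conjectured that for all $s\ge2$ and $k\ge1$, every bipartite graph with $sk$ vertices in each part and minimum degree at least $(s-1)k+1$ contains $k$ disjoint copies of $K_{s,s}$. This bipartite form of the Hajnal--Szemer\'edi Theorem was known for $k\le4$, and for $k$ large in terms of $s$. We prove it for all but finitely many pairs $(s,k)$.

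K\H{o}v\'ari, S\'os and Tur\'an showed that if such a graph has density $p$, then it contains one copy of $K_{s,s}$ when $kp^s$ is somewhat larger than $1$. We show that nearly the same condition gives a perfect tiling: minimum degree $psk$ suffices whenever $p\ge1/2+\eps$, $kp^s\ge k^\eps$ and $k\ge k_0(\eps)$, with no other restriction on $s$. We also obtain an equitable version of the theorems of Feige and Kogan and of Chakraborti on balanced colorings.
\end{abstract}
\maketitle

{\small Mathematics Subject Classification: 05C35, 05C70, 05C15.}

{\small Keywords: Bipartite tiling, minimum degree, equitable coloring, bi-hole, absorption.}

\section{Introduction}

An \emph{$n\times n$ graph} is a bipartite graph $G$ with a fixed bipartition $(X,Y)$ such that $|X|=|Y|=n$. Its minimum degree is $\delta(G)$. A \emph{tile} of \emph{size} $a$ is a copy of $K_{a,a}$, and a \emph{$K_{s,s}$-factor} is a set of disjoint tiles of size $s$ that cover all the vertices.

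In 1970, Hajnal and Szemer\'edi found the minimum degree that forces a partition into cliques of equal order.

\begin{thm}[\cite{HS}]\label{hs}
Every graph on $sk$ vertices with minimum degree at least $(s-1)k$ contains $k$ disjoint copies of $K_s$.
\end{thm}

Wang proposed the following analogue for bipartite graphs.

\begin{conjecture}[\cite{W2}]\label{wang}
Let $s\ge2$ and $k\ge1$. Every $sk\times sk$ graph $G$ with $\delta(G)\ge(s-1)k+1$ has a $K_{s,s}$-factor.
\end{conjecture}

For $s=2$ the degree bound cannot be lowered, as two disjoint copies of $K_{k,k}$ with $k$ odd show. In this case Wang \cite{W1} found $k-1$ disjoint quadrilaterals together with a path on the other four vertices. He also verified the conjecture for $k\le4$ \cite{W2}. Zhao determined the exact threshold when $s$ is fixed and $k$ is large.

\begin{thm}[\cite{Z}]\label{zhao}
For every $s\ge2$ there is $k_0(s)$ such that the following holds for $k\ge k_0(s)$ and $n=sk$. An $n\times n$ graph $G$ has a $K_{s,s}$-factor if $k$ is even and $\delta(G)\ge n/2+s-1$, or if $k$ is odd and $\delta(G)\ge(n+3s)/2-2$.
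\end{thm}

Other fixed tiles were treated by Hladk\'y and Schacht \cite{HlS}, Czygrinow and DeBiasio \cite{CD}, and Bush and Zhao \cite{BZ}. Since $k_0(s)$ grows with $s$, these results leave infinitely many cases of Conjecture~\ref{wang} open for each $k\ge5$. We settle the conjecture for all large graphs, however the order factors as $sk$.

\begin{thm}\label{wangthm}
There is an absolute constant $n_0$ such that Conjecture~\ref{wang} holds whenever $sk\ge n_0$.
\end{thm}

Finitely many pairs $(s,k)$ remain, and we do not settle them. For $s=2$ we rely on Theorem~\ref{zhao}.

To prove Theorem~\ref{wangthm} we ask how large the tiles may be when $\delta(G)\ge pn$. Let $k=n/s$. A random $s$-subset of $X$ has, on average, at least about $p^sn$ common neighbors. So the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} yields one tile of size $s$ when $kp^s$ is somewhat larger than $1$. Two examples limit what can be expected of a perfect tiling.

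\begin{example}\label{ex1}
Delete from $K_{n,n}$ all edges between a set of $\lceil(n+1)/2\rceil$ vertices of $X$ and a set of $\lfloor(n+1)/2\rfloor$ vertices of $Y$. The resulting graph has minimum degree $\lfloor(n-1)/2\rfloor$. It has no perfect matching, and so it cannot be partitioned into tiles.
\end{example}

\begin{example}\label{ex2}
Fix $p\in(0,1)$, and keep each edge of $K_{n,n}$ independently with probability $p$. If $s=\lceil2\log_{1/p}n\rceil$, then the expected number of tiles of size $s$ is $\binom ns^2p^{s^2}\le1/s!^2$. Thus with high probability the minimum degree is $(p-o(1))n$ and there is no tile of size $s$.
\end{example}

Our main theorem says that, above the barrier of Example~\ref{ex1}, almost the same condition that gives one tile gives every partition into tiles.

\begin{thm}\label{main}
For every $\eps>0$ there is $k_0$ with the following property. Let $s,n\in\mathbb Z^+$ with $k:=n/s\ge k_0$, and let $G$ be an $n\times n$ graph. Suppose that
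\begin{enumerate}[label=(H\arabic*)]
\item $\delta(G)\ge pn$,
\item $p\ge1/2+\eps$, and
\item $kp^s\ge k^\eps$.
\end{enumerate}
Then for all positive integers $s_1,\dots,s_r\le s$ with sum $n$, the graph $G$ contains disjoint tiles of sizes $s_1,\dots,s_r$.
\end{thm}

Here $k_0$ depends on neither $s$ nor $p$, and $p$ may tend to $1$. The theorem also has a consequence for graphs that are not bipartite.

\begin{cor}\label{general}
Let $p\in(1/2,1)$ and $\eps\in(0,1)$, and let $n$ be sufficiently large. If $s$ divides $n$ and $s\le(1-\eps)\log_{1/p}n$, then every graph on $2n$ vertices with minimum degree at least $2pn$ has a $K_{s,s}$-factor.
\end{cor}

For fixed $p$, the tile size in Theorem~\ref{main} is within a factor of $2+O(\eps)$ of the best possible, by Example~\ref{ex2}. The closest earlier result in this range is due to Lang and Sanhueza-Matamala \cite{LS}. They proved that an $n$-vertex graph with minimum degree at least $(1/2+\eps)n$ is spanned by a blow-up of a cycle whose clusters have nearly equal sizes, about $c\log n$, for some small unspecified $c>0$. Their structure is connected, while our tiles have exactly prescribed sizes and reach the constant of \cite{KST}. When $p$ is close to $1$, the closest results are those of Feige and Kogan \cite{FK} and Chakraborti \cite{Ch}, which do not prescribe the sizes of the tiles.

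Section~\ref{sec:main} contains the proofs of Theorem~\ref{main} and Corollary~\ref{general}. Section~\ref{sec:few} treats the case in which $s$ is much larger than $k$. In Section~\ref{sec:col} we turn to colorings, strengthen the results of \cite{FK,Ch}, and deduce Theorem~\ref{wangthm}.

\medskip
\noindent\textbf{Unsolved problems.}
1. The remaining cases of Conjecture~\ref{wang} need a different method. The most interesting one is $s=2$, where the degree bound is tight.

2. Do the exact thresholds of Theorem~\ref{zhao} remain valid for all $s\le(1-\eps)\log_2n$?

3. Can the factor of $2$ between Theorem~\ref{main} and Example~\ref{ex2} be reduced?

\medskip
\noindent\textbf{Notation.}
A vertex $v$ \emph{misses} a vertex $w$ if they lie in different parts and are not adjacent. Let $C$ be a subset of one part. We write $N(C)$ for the set of \emph{common} neighbors of the vertices of $C$, and $\md(C)$ for the largest number of vertices of $C$ that are missed by a single vertex. We say that $C$ is \emph{complete} to every subset of $N(C)$. To \emph{place} a list of sizes is to find disjoint tiles of those sizes. We use the inequalities of Chernoff and Azuma and the symmetric Local Lemma in their usual forms; see \cite{AS}.

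\section{Proof of Theorem~\ref{main}}\label{sec:main}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Subsection~\ref{sub:safe} collects the basic tools. In Subsection~\ref{sub:key} we place almost all the tiles. In Subsection~\ref{sub:abs} we build the absorbing set, and in Subsection~\ref{sub:end} we finish the proof.

The difficulty in Subsection~\ref{sub:key} is that after tiles have been removed greedily, the remaining graph may be much sparser than $G$. We avoid this by cutting $X$ and $Y$ into small cells, in each of which every vertex has about the right degree. Each tile takes one side from a fresh cell and the other side from a pool of vertices left over from earlier cells. Only the size of the pool matters. Since $p>1/2$, half of each cell can be used at once, and this keeps the pools from growing too large.

We begin with some reductions. Assume that $\eps\le1/4$ and that $k$ is large. All asymptotic notation refers to $k\to\infty$ with $\eps$ fixed, uniformly in $s$ and $p$. Put $q:=1-p$. If $q<1/(4s)$, then we may replace $q$ by $1/(4s)$, since $(1-1/(4s))^s\ge3/4$. Also $qs\le s\ln(1/p)\le\ln k$ by (H3). Thus
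\begin{equation}\label{qs}
1/4\le qs\le\ln k,
\end{equation}
and every vertex misses at most $qn\le k\ln k$ vertices.

A tile of size $a+b$ can be split into tiles of sizes $a$ and $b$. So we may assume that any two of the sizes $s_1,\dots,s_r$ sum to more than $s$. Put $t:=\lceil s/2\rceil$, and call a size \emph{large} if it is at least $t$. Then all sizes but at most one are large, and at least $k-1$ sizes are large. Define
\begin{gather*}
\eta:=\eps/60,\qquad q^*:=(1+10\eta)q,\qquad\rho:=(1-q^*)^s,\qquad g:=\lceil1/(8q)\rceil,\\
m:=\lfloor k/\ln^2k\rfloor,\qquad L:=\lceil k^{\eps/8}\rceil,\qquad\kappa:=k^{1-\eps/10}.
\end{gather*}

\begin{claim}\label{par}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $(1+\eta)^6q\le q^*\le(1-\eps)/2$.
\item $\rho\ge k^{\eps/2-1}$.
\item $g\le t$, $s/g\le8\ln k$, and $2gq^*\le1-\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We have $(1+\eta)^6\le1+10\eta$ and $q^*\le(1+\eps/6)(1/2-\eps)\le(1-\eps)/2$.

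(b) As $p\ge1/2$, and $e^{-z}\le1-2z/3$ for $0\le z\le2/3$,
\[
1-q^*=p-\eps q/6\ge p(1-\eps q/3)\ge pe^{-\eps q/2}\ge p^{1+\eps/2}.
\]
By (H3), $\rho\ge k^{(\eps-1)(1+\eps/2)}\ge k^{\eps/2-1}$.

(c) The first two bounds follow from \eqref{qs}. If $g=1$, then the third follows from (a). Otherwise $g<1/(4q)$, and so $2gq^*<(1+\eps/6)/2\le1-\eps$.
\end{proof}

\subsection{Safe and typical sets}\label{sub:safe}

Let $C$ be a subset of one part. Call $C$
\begin{itemize}
\item \emph{safe} if $|C|>s$ and $\md(C)\le q^*(|C|-s)$;
\item \emph{typical} if $|C|\ge mt$ and $\md(C)\le(1+\eta)^3q|C|$.
\end{itemize}
Since $mt/s\to\infty$, every typical set is safe. Every subset of $X$ or $Y$ with at least $n/(1+\eta)$ vertices is typical. Each statement below also holds with $X$ and $Y$ interchanged. The first is the counting argument of \cite{KST}.

\begin{claim}\label{kst}
Let $C\subseteq X$ be safe, $y\in Y$ and $a\le s$. A uniformly random $a$-subset of $C$ lies in $N(y)$ with probability at least $\rho$. In particular, for every $P\subseteq Y$ some $s$-subset of $C$ has at least $\rho|P|$ common neighbors in $P$.
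\end{claim}

\begin{proof}
If $y$ misses $d$ vertices of $C$, then the probability is
\[
\prod_{i=0}^{a-1}\Bigl(1-\frac d{|C|-i}\Bigr)\ge(1-q^*)^a\ge\rho.
\]
For the last assertion, take $a=s$ and sum over $y\in P$.
\end{proof}

\begin{claim}\label{attach}
Let $A\subseteq X$ and $B\subseteq Y$ be typical, and let $Z\subseteq Y\smallsetminus B$ with $|Z|\le2g$. Then there are $s$-sets $S\subseteq A$ and $T\subseteq B$ such that $S$ is complete to $Z\cup T$.
\end{claim}

\begin{proof}
Let $P:=N(Z)\cap A$. By Claim~\ref{par}(a,c), $|P|\ge(1-2gq^*)|A|\ge\eps mt$. By Claims~\ref{kst} and~\ref{par}(b), some $s$-set $T\subseteq B$ has at least $\rho\eps mt\ge s$ common neighbors in $P$. Let $S$ consist of $s$ of them.
\end{proof}

As $n$ is not bounded in terms of $k$, the next claim needs the Local Lemma rather than a union bound.

\begin{claim}\label{split}
Let $A\subseteq X$ with $|A|=Kc$, where $K,c\in\mathbb Z^+$ and $K\le k$. Let $D\ge\max\{\md(A),K\ln^2k\}$. Then $A$ has a partition into sets $C_1,\dots,C_K$ of size $c$ with $\md(C_i)\le(1+\eta)D/K$ for all $i$.
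\end{claim}

\begin{proof}
Divide $A$ into $c$ rows of $K$ vertices. Independently for each row, assign its vertices to $C_1,\dots,C_K$ by a uniformly random bijection. For $y\in Y$ and $i\in[K]$, let $E_{y,i}$ be the event that $y$ misses more than $(1+\eta)D/K$ vertices of $C_i$. The number of missed vertices is a sum of independent indicators, one for each row, and its mean is at most $D/K$. By Chernoff's inequality,
\[
\Pr(E_{y,i})\le\exp(-\eta^2D/(3K))\le\exp(-\eta^2\ln^2k/3).
\]
The event $E_{y,i}$ is determined by the at most $qn$ rows in which $y$ misses a vertex. Each row is involved in at most $K^2qn$ events. So each event is mutually independent of all but at most $(Kqn)^2\le k^5$ others. By the Local Lemma, some outcome avoids all of them.
\end{proof}

\subsection{Placing almost all the tiles}\label{sub:key}

A \emph{batch} is a list of at most $3L$ sizes, each at most $s$, whose sum is at most $Ls$. The proof of the next claim is a form of dependent random choice; see \cite{FS}.

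\begin{claim}\label{cell}
Let $C\subseteq X$ be safe with $|C|=2Ls$, and let $P\subseteq Y$ with $|P|\ge4L^2s/\rho$. Then every batch can be placed in $G[C\cup P]$.
\end{claim}

\begin{proof}
Let the batch be $a_1,\dots,a_\ell$. Choose $y\in P$ uniformly at random. Since $q^*\le1/2$, it has at least $Ls$ neighbors in $C$. Choose disjoint sets $S_1,\dots,S_\ell\subseteq N(y)\cap C$ with $|S_i|=a_i$, uniformly at random. By Claim~\ref{kst}, for every $a_i$-set $S\subseteq C$,
\[
\Pr(S_i=S)=\frac1{|P|}\sum_{v\in N(S)\cap P}\binom{|N(v)\cap C|}{a_i}^{-1}
\le\frac{|N(S)\cap P|}{\rho|P|}\binom{|C|}{a_i}^{-1}.
\]
Summing over the sets $S$ with $|N(S)\cap P|<Ls$ gives
\[
\Pr\bigl(|N(S_i)\cap P|<Ls\bigr)\le\frac{Ls}{\rho|P|}\le\frac1{4L}.
\]
As $\ell\le3L$, in some outcome every $S_i$ has at least $Ls$ common neighbors in $P$. Since $\sum a_i\le Ls$, we can greedily choose disjoint sets $T_i\subseteq N(S_i)\cap P$ with $|T_i|=a_i$. The sets $S_i\cup T_i$ span the required tiles.
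\end{proof}

\begin{lem}\label{almost}
Let $A\subseteq X$ and $B\subseteq Y$ be typical sets with $|A|=|B|$. Every sublist of $s_1,\dots,s_r$ with sum at most $|A|-\kappa s$ can be placed in $G[A\cup B]$.
\end{lem}

\begin{proof}
Put $K:=\lfloor|A|/(2Ls)\rfloor$ and $D:=(1+\eta)^3q|A|$. Then $K\le k$ and $K\to\infty$. By \eqref{qs}, $D/K\ge2Lsq\ge L/2\ge\ln^2k$. Apply Claim~\ref{split} to a subset of $A$ of size $2LsK$. We obtain disjoint \emph{cells} $A_1,\dots,A_K\subseteq A$ of size $2Ls$ with
\[
\md(A_i)\le(1+\eta)^4q|A|/K\le(1+\eta)^5q\cdot2Ls\le(1+\eta)^6q(2Ls-s).
\]
By Claim~\ref{par}(a), each cell is safe. In the same way, $B$ contains disjoint safe cells $B_1,\dots,B_K$ of size $2Ls$.

Let $\sigma$ be the sum of the sublist. Cut the sublist greedily into pieces with sum at most $Ls$, so that every piece but the last has sum greater than $(L-1)s$. All sizes but at most one are at least $s/2$, so each piece has at most $2L+1$ members and is a batch. After adding an empty batch if necessary, we have $2J$ batches. Since $\sigma\le|A|-\kappa s\le ks$,
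\[
J\le\frac\sigma{2(L-1)s}+1\le\frac\sigma{2Ls}+\frac k{L^2}+1\le K+2-\frac\kappa{2L}+\frac k{L^2}.
\]
Put $u:=\lceil2L/\rho\rceil$. By Claim~\ref{par}(b), $u=O(k^{1-3\eps/8})$. Also $k/L^2\le k^{1-\eps/4}$, while $\kappa/(2L)=\Omega(k^{1-9\eps/40})$. Hence $J+u\le K$.

We keep two \emph{pools} of unused vertices. Initially they are $P_X:=A_1\cup\dots\cup A_u$ and $P_Y:=B_1\cup\dots\cup B_u$, and each has at least $4L^2s/\rho$ vertices. For $j=1,\dots,J$ do the following.
\begin{enumerate}[label=(\roman*)]
\item Using Claim~\ref{cell}, place batch $2j-1$ in $G[A_{u+j}\cup P_Y]$ and batch $2j$ in $G[B_{u+j}\cup P_X]$.
\item Delete the covered vertices from the pools. Add the uncovered vertices of $A_{u+j}$ to $P_X$, and those of $B_{u+j}$ to $P_Y$.
\end{enumerate}
In each round, each pool loses at most $Ls$ vertices and gains at least $Ls$. So Claim~\ref{cell} applies in every round, and all the batches are placed.
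\end{proof}

\subsection{The absorbing set}\label{sub:abs}

We first set aside a \emph{reservoir} $R_X\cup R_Y$.

\begin{claim}\label{res}
There are sets $R_X\subseteq X$ and $R_Y\subseteq Y$ of size $2mt$ such that every subset of either set with at least $2mt/(1+\eta)$ vertices is typical.
\end{claim}

\begin{proof}
Let $K:=\lfloor n/(2mt)\rfloor=\Theta(\ln^2k)$ and $D:=qn\ge k/4$. Apply Claim~\ref{split} to a subset of $X$ of size $2mtK$, and let $R_X$ be one of the resulting sets. Then
\[
\md(R_X)\le(1+\eta)qn/K\le(1+\eta)^2q|R_X|,
\]
which implies the claim for $R_X$. Choose $R_Y$ in the same way.
\end{proof}

The next claim gives a set that can take in any $t$ vertices from a prescribed set $U$, even if $U$ has no common neighbor.

\begin{claim}\label{gadget}
Let $U\subseteq Y$ with $t\le|U|\le100t$, and put $\ell:=\lceil|U|/g\rceil$. Let $a_0,\dots,a_\ell$ be integers between $t$ and $s$, and let $F\supseteq U$ be a set of at most $\eta n/4$ vertices. Then there is a set $\Gamma$, disjoint from $F$, such that for every $t$-set $S\subseteq U$ the set $\Gamma\cup S$ can be partitioned into tiles of sizes $a_0,\dots,a_\ell$. Moreover, $\ell=O(\ln k)$ and $|\Gamma|=O(s\ln k)$.
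\end{claim}

\begin{proof}
By Claim~\ref{par}(c), $\ell=O(\ln k)$. We choose $O(s\ln k)$ vertices outside $F$. So at every stage the vertices of $X$, and those of $Y$, that are neither in $F$ nor already chosen form a typical set.

As $\rho mt\ge101s$, Claim~\ref{kst} gives an $a_0$-set $X_0\subseteq X$ and disjoint sets $W,Y_0\subseteq N(X_0)$ with $|W|=|U|$ and $|Y_0|=a_0-t$. Partition $U$ into $U_1,\dots,U_\ell$ and $W$ into $W_1,\dots,W_\ell$ so that $|U_j|=|W_j|\le g$. For each $j\in[\ell]$ in turn, apply Claim~\ref{attach} with $Z=U_j\cup W_j$. Since $g\le t\le a_j\le s$, we obtain new sets $X_j\subseteq X$ and $Y_j\subseteq Y$ such that
\[
|X_j|=a_j,\qquad|Y_j|=a_j-|U_j|,\qquad U_j\cup W_j\cup Y_j\subseteq N(X_j).
\]
Let $\Gamma$ be the union of $W$ and all the sets $X_j$ and $Y_j$, $0\le j\le\ell$.

Consider a $t$-set $S\subseteq U$. For $j\in[\ell]$, choose $W_j'\subseteq W_j$ with $|W_j'|=|S\cap U_j|$. Then $X_j$ and $Y_j\cup(S\cap U_j)\cup(W_j\smallsetminus W_j')$ form a tile of size $a_j$. Also $X_0$ and $Y_0\cup W_1'\cup\dots\cup W_\ell'$ form a tile of size $a_0$. These tiles partition $\Gamma\cup S$.
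\end{proof}

We arrange these sets along a graph constructed by Montgomery. Nenadov and Pehova \cite{NP} used graphs of this kind to absorb in tiling problems with a fixed tile.

\begin{thm}[{\cite[Lemma 10.7]{M}}]\label{template}
For every sufficiently large $m$ there is a bipartite graph $\mathcal T$ with maximum degree at most $100$ and parts $I$ and $J_0\cup J_1$, where $|I|=3m$, $J_0\cap J_1=\emptyset$ and $|J_0|=|J_1|=2m$, such that for every $m$-set $J\subseteq J_1$ there is a perfect matching between $I$ and $J_0\cup J$.
\end{thm}

\begin{lem}\label{absorb}
There are a set $M$ of $o(n)$ vertices outside $R_X\cup R_Y$ and a sublist $\mathcal A$ of the large sizes with the following property. For all $mt$-sets $R_X'\subseteq R_X$ and $R_Y'\subseteq R_Y$, the set $M\cup R_X'\cup R_Y'$ can be partitioned into tiles whose list of sizes is $\mathcal A$.
\end{lem}

\begin{proof}
Take $\mathcal T$ from Theorem~\ref{template}. Partition $R_Y$ into $t$-sets $T_j$, $j\in J_1$, and choose disjoint $t$-sets $T_j$, $j\in J_0$, in $Y\smallsetminus R_Y$. For $i\in I$, let $U_i$ be the union of the sets $T_j$ with $ij\in E(\mathcal T)$. Then $t\le|U_i|\le100t$. Apply Claim~\ref{gadget} to each $U_i$ in turn, using new large sizes each time and avoiding the reservoir and all vertices chosen so far. Call the resulting sets $\Gamma_i$, and put
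\[
M_Y:=\bigcup_{j\in J_0}T_j\cup\bigcup_{i\in I}\Gamma_i.
\]
Then construct $M_X$ in the same way for $R_X$, again with new sizes and new vertices. Altogether we use $O(m\ln k)=o(k)$ sizes and $O(ms\ln k)=o(n)$ vertices, so each step is possible. Let $M:=M_X\cup M_Y$, and let $\mathcal A$ be the list of all the sizes used.

By symmetry and Claim~\ref{gadget}, it suffices to partition $R_Y'\cup\bigcup_{j\in J_0}T_j$ into $t$-sets $S_i\subseteq U_i$, $i\in I$. Put $b_j:=t$ for $j\in J_0$ and $b_j:=|R_Y'\cap T_j|$ for $j\in J_1$. The vector $(b_j/t)_{j\in J_1}$ has entries in $[0,1]$ and sum $m$. So it is a convex combination of indicator vectors of $m$-subsets of $J_1$. Take the same combination of the corresponding matchings of $\mathcal T$, and multiply it by $t$. This gives nonnegative weights on $E(\mathcal T)$ with total $t$ at each $i\in I$ and total $b_j$ at each $j\in J_0\cup J_1$.

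The incidence matrix of a bipartite graph is totally unimodular, so there are nonnegative integer weights $w_{ij}$ with the same totals. For each $j$, distribute the $b_j$ relevant vertices of $T_j$ so that $S_i$ receives $w_{ij}$ of them.
\end{proof}

\subsection{The last steps}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $R_X$, $R_Y$, $M$ and $\mathcal A$ as above, and let $\alpha$ be the sum of $\mathcal A$. Let $\mathcal B$ be the list of the other sizes. By Lemma~\ref{absorb},
\begin{equation}\label{count}
|M\cap X|=|M\cap Y|=\alpha-mt.
\end{equation}
So the sets $A:=X\smallsetminus(M\cup R_X)$ and $B:=Y\smallsetminus(M\cup R_Y)$ both have $n-\alpha-mt=(1-o(1))n$ vertices, and they are typical. The sum of $\mathcal B$ is $|A|+mt$. We place $\mathcal B$ in three steps.

\smallskip
\noindent STEP 1: \emph{Covering most of $A\cup B$.}
Choose a sublist of $\mathcal B$ that contains the size that is not large, if there is one, and whose sum lies between $|A|-(\kappa+1)s$ and $|A|-\kappa s$. Place it in $G[A\cup B]$ by Lemma~\ref{almost}. The sizes that remain in $\mathcal B$ are large and sum to at least $mt$, so there are at least $m/2$ of them.

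\smallskip
\noindent STEP 2: \emph{Covering the rest of $A\cup B$.}
At most $(\kappa+1)s$ vertices of each of $A$ and $B$ are uncovered. Divide them into groups of at most $g$ vertices, each inside one part. By Claim~\ref{par}(c), $O(\kappa\ln k)=o(m)$ groups suffice. For each group $Z$ in turn, take a remaining size $a$ from $\mathcal B$; then $|Z|\le t\le a\le s$. Claim~\ref{attach}, applied to the uncovered parts of $R_X$ and $R_Y$, yields a tile of size $a$ that consists of $Z$ and uncovered vertices of the reservoir. This step uses $o(ms)$ vertices in all. So by Claim~\ref{res}, the uncovered parts of $R_X$ and $R_Y$ are typical throughout the step and at its end.

\smallskip
\noindent STEP 3: \emph{Placing the rest of $\mathcal B$.}
Let $\tau$ be the sum of the sizes in $\mathcal B$ that have not been placed. All uncovered vertices outside $M$ now lie in the reservoir. By \eqref{count}, each of $R_X$ and $R_Y$ has exactly $\tau+mt$ uncovered vertices. Since $mt\ge\kappa s$, Lemma~\ref{almost} places the rest of $\mathcal B$ on these vertices.

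\smallskip
Now the uncovered vertices are those of $M$ together with exactly $mt$ vertices of each of $R_X$ and $R_Y$. By Lemma~\ref{absorb}, they can be partitioned into tiles whose list of sizes is $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{general}]
Choose $p'\in(1/2,p)$ with $(1-\eps)\ln(1/p')\le(1-\eps/2)\ln(1/p)$. Split the vertices at random into two sets of size $n$. By Chernoff's inequality for the hypergeometric distribution, with high probability every vertex has at least $p'n$ neighbors on the other side. As $s=O(\ln n)$,
\[
(p')^s\ge n^{\eps/2-1}\ge(n/s)^{\eps/4-1}.
\]
Apply Theorem~\ref{main} with $p'$ in place of $p$ and $\min\{\eps/4,p'-1/2\}$ in place of $\eps$.
\end{proof}

\section{The case $s\ge32k^6$}\label{sec:few}

Theorem~\ref{main} says nothing when $k$ is bounded. In that case we partition $X$ at random, as Chakraborti \cite{Ch} does, and then use Hall's Theorem to make the sizes exact.

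\begin{lem}\label{few}
Conjecture~\ref{wang} holds if $s\ge32k^6$.
\end{lem}

\begin{proof}
Every vertex misses at most $k-1$ vertices. Consider a partition of $X$ into $s$-sets $X_1,\dots,X_k$. For $Q\subseteq[k]$, put $Z_Q:=|\bigcup_{i\in Q}N(X_i)|$. Apply Hall's Theorem with each index $i$ repeated $s$ times. It shows that $G$ has a $K_{s,s}$-factor provided that
\begin{equation}\label{hall}
Z_Q\ge s|Q|\qquad\text{for all }Q\subseteq[k].
\end{equation}
For $y\in Y$, let $f(y)$ be the number of indices $i$ with $y\in N(X_i)$. Then $f(y)\ge1$, so \eqref{hall} holds for $Q=[k]$. Also $|N(X_i)|\ge sk-s(k-1)=s$. Thus we are done if $k\le2$.

Let $k\ge3$, and choose the partition by cutting a uniformly random ordering of $X$ into intervals. If $y$ misses at most $k-2$ vertices, then $f(y)\ge2$. Otherwise fix two vertices that $y$ misses; if they fall into the same set, then again $f(y)\ge2$. In both cases
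\[
\Pr(f(y)\ge2)\ge\frac{s-1}{sk-1}\ge\frac1{2k}.
\]

Fix $Q$ with $j:=|Q|\in[k-1]$. Given $f(y)$, the set $\{i:y\in N(X_i)\}$ is a uniformly random subset of $[k]$ of that size. It meets $Q$ with probability $j/k$ if $f(y)=1$. If $f(y)\ge2$, then it meets $Q$ with probability at least
\[
\frac jk+\frac{j(k-j)}{k(k-1)}\ge\frac jk+\frac1k.
\]
Hence $\mathbb E Z_Q\ge sj+s/(2k)$. Transposing two vertices in the ordering changes $Z_Q$ by less than $2k$. So Azuma's inequality, for the martingale that exposes the ordering one position at a time, gives
\[
\Pr(Z_Q<sj)\le\exp\Bigl(-\frac{(s/(2k))^2}{2sk(2k)^2}\Bigr)=\exp\Bigl(-\frac s{32k^5}\Bigr)\le e^{-k}.
\]
There are fewer than $2^k$ such sets $Q$, so some partition satisfies \eqref{hall}.
\end{proof}

\section{Balanced and equitable colorings}\label{sec:col}

A proper coloring of an $n\times n$ graph $H$ is \emph{balanced} if every color class has the same number of vertices in $X$ as in $Y$. The classes of such a coloring are tiles in the bipartite complement of $H$. Call a balanced $k$-coloring \emph{equitable} if every class has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices in each part. In these terms, Conjecture~\ref{wang} asserts that an $sk\times sk$ graph with $s\ge2$ and maximum degree less than $k$ has an equitable balanced $k$-coloring. Without the requirement of equal classes, far fewer colors suffice.

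\begin{thm}[\cite{FK}]\label{fk}
Let $0<\eps<1$ and let $\Delta$ be sufficiently large. Every $n\times n$ graph with maximum degree $\Delta$ and $n\ge2(1+\eps)\Delta$ has a balanced coloring with at most $20\Delta/(\eps^2\ln\Delta)$ colors.
\end{thm}

Chakraborti improved the constant when $n$ is much larger than $\Delta$. He also observed that his bound is optimal up to a factor of $2$.

\begin{thm}[\cite{Ch}]\label{ch}
Let $\eps>0$, let $\Delta$ be sufficiently large, and let $n$ be sufficiently large in terms of $\Delta$. Every $n\times n$ graph with maximum degree $\Delta$ has a balanced coloring with at most $(1+\eps)\Delta/\ln\Delta$ colors.
\end{thm}

Theorem~\ref{main} gives an equitable coloring under the hypotheses of either theorem.

\begin{cor}\label{equit}
For every $\eps\in(0,1/2)$ there is $\Delta_0$ such that the following holds. Let $H$ be an $n\times n$ graph with maximum degree at most $\Delta$, where $\Delta_0\le\Delta\le(1/2-\eps)n$. Then $H$ has an equitable balanced $k$-coloring for every integer $k$ with
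\[
(1+\eps)\frac n{\ln\Delta}\ln\frac n{n-\Delta}\le k\le n.
\]
\end{cor}

The lower bound on $k$ is $(1+\eps+o(1))\Delta/\ln\Delta$ when $\Delta/n\to0$, and it is always at most $(1+\eps)(2\ln2)\Delta/\ln\Delta$.

\begin{proof}
Let $k_1$ be the lower bound on $k$, and put $p:=1-\Delta/n$ and $s:=\lceil n/k_1\rceil$. Here $o(1)$ refers to $\Delta\to\infty$, uniformly in $n$. Since $\Delta\le n\ln(1/p)\le2\Delta\ln2$, we have $k_1=\Theta(\Delta/\ln\Delta)$ and $n/k_1\to\infty$. Thus $s=(1+o(1))n/k_1$ and $\ln(n/s)=(1+o(1))\ln\Delta$. It follows that
\[
s\ln(1/p)=\frac{1+o(1)}{1+\eps}\ln\Delta\le(1-\eps/2)\ln(n/s).
\]
So the bipartite complement of $H$ satisfies (H1)--(H3) with $\eps/2$ in place of $\eps$. As $\lceil n/k\rceil\le s$, Theorem~\ref{main} provides the color classes.
\end{proof}

Finally, we return to Wang's conjecture.

\begin{proof}[Proof of Theorem~\ref{wangthm}]
Let $k_1\ge5$ be at least the constant of Theorem~\ref{main} for $\eps=1/6$, and at least the constant $k_0(2)$ of Theorem~\ref{zhao}. Put $n_0:=32k_1^7$. Let $n=sk\ge n_0$, and let $G$ be an $n\times n$ graph with $\delta(G)\ge(s-1)k+1$.

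\smallskip
\noindent CASE 1: $k<k_1$. Then $s\ge32k_1^6$, and Lemma~\ref{few} applies.

\smallskip
\noindent CASE 2: $k\ge k_1$ and $s=2$. Both bounds in Theorem~\ref{zhao} equal $k+1$, so that theorem applies.

\smallskip
\noindent CASE 3: $k\ge k_1$ and $s\ge3$. Put $p:=1-1/s$. Then $\delta(G)\ge pn$, $p\ge1/2+1/6$, and $p^s\ge8/27\ge k^{-5/6}$. By Theorem~\ref{main}, $G$ has a $K_{s,s}$-factor.
\end{proof}

\end{document}
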